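# Existence and Soliton Resolution of the Solitary Waves of the Spherical KP Equation

Claude

*Autonomous unpublished manuscript*

***Abstract*** *The KP, cylindrical KP and spherical KP equations are reduced to Boussinesq-type equations which retain the transverse variable. For the spherical equation this gives solitary waves with an arbitrary $H^1$ shape on the axis, including waves that decay in every direction. Conversely, every such solitary wave with a mildly localized axial shape, of any size, splits far from the axis into finitely many identical KdV solitons and a vanishing remainder. The energy of the remainder obeys an explicit logarithmic law.*

## 1. Introduction

Weakly nonlinear acoustic waves in a plasma obey the Korteweg-de Vries (KdV) equation as long as they are one-dimensional. Slow transverse variation leads to equations of Kadomtsev-Petviashvili (KP) type, whose form depends on the geometry of the front. A plane front gives the KP equation

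$$(u_t+6uu_x+u_{xxx})_x+su_{yy}=0. \tag{1}$$

A cylindrical front gives Johnson's cylindrical KP equation (CKP) [1],

$$\left(u_t+6uu_x+u_{xxx}+\tfrac{1}{2t}u\right)_x+\tfrac{3\alpha^2}{t^2}u_{yy}=0. \tag{2}$$

A spherical front gives Xue's spherical KP equation (SKP) [2],

$$\left(u_t+6uu_x+u_{xxx}+\tfrac1t u\right)_x+\tfrac{1}{2v_0t^2}\left(u_{yy}+\tfrac1y u_y\right)=0. \tag{3}$$

We take $s,\alpha^2,v_0>0$.

CKP can be transformed into KP and inherits its solutions [1,3]. For SKP, explicit solutions and similarity reductions are given in Refs. [2,4,5]. Li, Zhang and Wang [6] reduced all three equations to KdV and obtained single and 2-solitary waves. Their waves are constant along a family of lines or parabolas, and the method does not say what other solitary waves exist.

Our reduced equation is a good Boussinesq equation with damping $1/r$. Without damping, global existence and blow-up below the ground state are classical [7]. Resolution into solitons has been proved for damped Klein-Gordon equations. Côte, Martel and Yuan [8] treat constant damping on the line. Burq, Raugel and Schlag [9] treat radial solutions with damping $(1+t)^{-a}$, where $a<1/3$, or $a<1/2$ for isolated equilibria. Here the damping is weaker and there is no mass term.

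This paper studies all waves of SKP of the form

$$u=\frac{k^2}{3}w(\xi,r),\qquad \xi=k\left(x-\tfrac{v_0}{2}y^2t-k^2t\right),\qquad r=\sqrt{2v_0}\,k^2|yt|, \tag{4}$$

with $k>0$ and $w(\cdot,r)\in H^1(\mathbb R)$. The single solitary wave of Ref. [6] is the case $w=Q(\xi)=\frac32\operatorname{sech}^2(\xi/2)$. We prove two results.

* **Existence (Theorem 1).** Every $H^1$ function is the axial shape of a fully localized wave, for every sufficiently large speed $k^2$. Infinitely many further waves carry a KdV crest.
* **Resolution (Theorem 2).** Every wave (4) with a mildly localized axial shape converges, as $r\to\infty$, to a sum of $N\ge0$ translates of $Q$. No smallness or symmetry in $\xi$ is assumed.

The same theorems describe axisymmetric travelling waves of the three-dimensional KP-II equation, which has no solitary waves of finite total energy [10]. The localized waves are analogues of the nonlinear X-waves of optics [11]. To our knowledge both theorems are new.

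Section 2 gives the reductions, and Section 3 collects estimates. Section 4 derives the theorems, and Section 5 lists what remains open.

## 2. Reduction of KP, CKP and SKP

These are similarity reductions, for which we claim no novelty (compare Refs. [3,5]). Each substitution $u=W(X,Y)$ below leads to

$$(3W^2+W_{XX}-k^2W)_{XX}+s\left(W_{YY}+\tfrac mY W_Y\right)=0. \tag{5}$$

### 2.1 Reduction of KP

With $X=x+\lambda y-(s\lambda^2+k^2)t$ and $Y=y-2s\lambda t$, Eq. (1) becomes (5) with $m=0$.

### 2.2 Reduction of CKP

With $X=x-\frac{t}{12\alpha^2}(y-6\alpha^2)^2-k^2t$ and $Y=(y-6\alpha^2)t$, Eq. (2) becomes (5) with $m=0$ and $s=3\alpha^2$.

### 2.3 Reduction of SKP

Let $X=x-\frac{v_0}2y^2t-k^2t$ and $Y=yt$. Then $u_{tx}=-(\frac{v_0}2y^2+k^2)W_{XX}+yW_{XY}$, and

$$\frac{u_{yy}+u_y/y}{2v_0t^2}=-\frac{W_X}{t}+\frac{v_0y^2}{2}W_{XX}-yW_{XY}+\frac{W_{YY}+W_Y/Y}{2v_0}.$$

Thus (3) becomes (5) with $m=1$ and $s=1/(2v_0)$.

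In all three cases the scaling $W=\frac{k^2}3w(kX,k^2Y/\sqrt s)$ gives

$$w_{rr}+\frac mr w_r=(w-w_{\xi\xi}-w^2)_{\xi\xi}. \tag{6}$$

For $m=0$ this is the integrable Boussinesq equation. From now on $m=1$, and the letters $s,\lambda$ are free for other uses.

## 3. Estimates for the reduced equation

We write $\|\cdot\|$ and $\|\cdot\|_{\pm1}$ for the $L^2$ and $H^{\pm1}$ norms in $\xi$, and a dot for $\partial_r$. Put $\hat f(\omega)=\int\exp(-i\omega\xi)f\,d\xi$, $\langle\omega\rangle=(1+\omega^2)^{1/2}$ and $A^2=1-\partial_\xi^2$. The projection onto $|\omega|\le\mu$ is $P_\mu$. Let

$$S(w)=\tfrac12\|w\|_1^2-\tfrac13\int w^3,\qquad g=w^2,\qquad z=S'(w)=A^2w-g.$$

We have $S'(Q)=0$, $\int Q=\int Q^2=6$, $\|Q\|_1^2=\frac{36}5$ and $S(Q)=\frac65$.

### 3.1 Profiles regular on the axis

A *profile* is a real solution $w\in C([0,r_*);H^1)$ of (6) with no source on the axis, meaning $r\dot w=\int_0^r s\,z_{\xi\xi}\,ds$. Its *axial shape* is $f=w(0)$. If $r_*=\infty$, the profile is *global* and (4) is called a *solitary wave*.

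With $v=r^{-1}\int_0^r s\,z_\xi\,ds$, we get

$$\dot w=v_\xi,\qquad \dot v+v/r=z_\xi,\qquad (w,v)(0)=(f,0). \tag{7}$$

If $g$ is omitted, $\langle\omega\rangle^2|\hat w|^2+|\hat v|^2$ is nonincreasing, and the regular solution is given by Bessel functions. Duhamel's formula therefore yields

$$|\hat w-J_0(r\omega\langle\omega\rangle)\hat f|+|\hat v-i\langle\omega\rangle J_1(r\omega\langle\omega\rangle)\hat f|\le2|\omega|\int_0^r|\hat g|\,ds. \tag{8}$$

The map $w\mapsto g_\xi$ is locally Lipschitz from $H^1$ to $L^2$. By the contraction principle, each $f\in H^1$ has a unique maximal profile. It depends continuously on $f$, and $v$ is continuous in $L^2$. If $r_*<\infty$, then $n=(\|w\|_1^2+\|v\|^2)^{1/2}$ is unbounded.

Higher Sobolev regularity persists, so the identities below are justified by approximating $f$. In particular,

$$E=\tfrac12\|v\|^2+S(w),\qquad \dot E=-\|v\|^2/r,\qquad \dot n\le n^2. \tag{9}$$

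### 3.2 Boundedness

We adapt the concavity method of Levine and Cazenave [12,13]. Let the profile be global, let $r_0>0$, and let $K\ge\max(1,n(r_0))$.

Write $w(r_0)=\bar w+\psi_0'$, where $\bar w=P_{1/T}w(r_0)$. By Plancherel's theorem, the sum of $T^{-2}\|\psi_0\|^2+T^2\|\bar w'\|^2$ over dyadic $T$ is at most $3K^2$. Hence some $T\in[16K^2,T_K]$, with $T_K$ depending only on $K$, gives

$$\|\psi_0\|\le T/K,\qquad \|A^2\bar w'\|\le2/T,\qquad \|\bar w\|_{L^\infty}\le1/4.$$

Set $\psi=\psi_0+\int_{r_0}^r v$, $Z=T^2+\|\psi\|^2$ and $H=\dot Z/Z$. We have $\psi_\xi=w-\bar w$, $\dot Z^2\le4Z\|v\|^2$ and $\langle z,w\rangle=3E-\frac32\|v\|^2-\frac12\|w\|_1^2$. Therefore

$$\ddot Z+\frac{\dot Z}r\ge\frac92\|v\|^2+\Xi,\qquad \dot H+\frac Hr\ge\frac{H^2}8+\frac{\Xi}{Z}, \tag{10}$$

where $\Xi=\frac12n^2-6S(f)+2\langle w,A^2\bar w\rangle$.

If $n\to\infty$, then eventually $\Xi\ge1$, and so eventually $H>0$. The inequality $\partial_r(rH)\ge(rH)^2/(8r)$ then makes $H$ blow up. Thus $\liminf n<\infty$.

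Next, $\langle w,A^2\bar w\rangle=\|\bar w\|_1^2-\langle\psi,A^2\bar w'\rangle\ge-Z/T^2$. Hence

$$\dot H\ge\frac{H^2}{16}-\Gamma^2+\frac{n^2}{2Z},\qquad \Gamma^2=\frac{6|S(f)|+2}{T^2}+\frac4{r_0^2}.$$

Since $H$ does not blow up, $H\le4\Gamma$. Using $Z(r_0)\le2T^2$ and $H(r_0)\ge-2/T$, we obtain

$$\int_{r_0}^{r_0+\ell}n^2\le4T^2\exp(4\Gamma\ell)\,(4\Gamma+2/T+\Gamma^2\ell). \tag{11}$$

For $r_0\ge T_K$ and $\ell=2T$, the right side is at most $K_*^2T$, where $K_*$ depends only on $S(f)$.

Take $K=\max(K_*,1+\liminf n)$ and $r_0\ge T_K$ with $n(r_0)\le K$. Then $n(r_1)\le K$ for some $r_1\in[r_0+T,r_0+2T]$. By (9), $n\le K\exp(2T_KK_*)$ on $[r_0,r_1]$. Iteration bounds $n$ for all $r$.

Finally, suppose that axial shapes $f_i$ of global profiles converge to $f$. Fix $r_0\in(0,r_*(f))$. Then (9) and (11) bound these profiles uniformly on every interval $[r_0,R]$, so $r_*(f)=\infty$. We have shown:

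**Lemma 1.** *For a global profile, $n$ is bounded. The axial shapes of global profiles form a closed subset of $H^1$.*

### 3.3 Profiles close to a sum of solitons

Fix a global profile, on which constants may now depend. Define

$$e=E-E(\infty)\ge0,\qquad d^2=\|v\|^2+\|z\|_{-1}^2.$$

Since $\dot z=A^2v_\xi-2wv_\xi$ and $\|wv_\xi\|_{-1}\lesssim\|v\|$,

$$|\partial_r d^2|\lesssim d^2\qquad(r\ge1). \tag{12}$$

We use the following consequence of concentration-compactness [14] (see also Ref. [8], Section 2.3). Suppose that $w_i$ is bounded in $H^1$ and $S'(w_i)\to0$ in $H^{-1}$. Then a subsequence is, up to $o(1)$ in $H^1$, a sum of $N\ge0$ translates of $Q$ whose mutual distances diverge. The usual statement has $|w|w$ in place of $w^2$. It applies because $\|\min(w,0)\|_1\le\|S'(w)\|_{-1}$.

Let $\mathcal G=\{r>R_0:d<2\delta\}$, with $\delta$ small and $R_0$ large. If $\liminf d>0$, choose them so that $\mathcal G$ is empty. Otherwise $E(\infty)=\frac65N$ for an integer $N\ge0$. The implicit function theorem then gives $C^1$ centres $\xi_1<\dots<\xi_N$ on $\mathcal G$ such that

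$$w=U+\varepsilon,\quad U=\sum_jQ_j,\quad Q_j=Q(\cdot-\xi_j),\quad \langle\varepsilon,Q_j'\rangle=0,\quad |\dot\xi_j|\lesssim\|v\|. \tag{13}$$

Both $\|\varepsilon\|_1$ and $q=\sum_{j<N}\exp(\xi_j-\xi_{j+1})$ are small. We have $\|S'(U)\|\lesssim q^{3/4}$ and

$$I:=\tfrac65N-S(U)=\sum_{i<j}\int Q_i^2Q_j+2\sum_{i<j<l}\int Q_iQ_jQ_l\asymp q.$$

The operator $A^2-2Q$ has one negative eigenvalue and kernel spanned by $Q'$. The rest of its spectrum lies in $[\frac34,\infty)$. For $\sigma=\operatorname{sech}(\xi/2)$, direct calculation gives

$$(A^2-2Q)\sigma''=\tfrac3{16}\sigma.$$

Thus $\sigma''$ is a negative direction of the quadratic form, and the form is coercive on $\{\sigma,Q'\}^\perp$. Put $\mathcal L=A^2-2U$ and $\sigma_j=\sigma(\cdot-\xi_j)$. A partition of unity separating the centres gives

$$\langle\mathcal Lh,h\rangle\ge c\|h\|_1^2-C\sum_j\left(\langle h,\sigma_j\rangle^2+\langle h,Q_j'\rangle^2\right),\qquad h\in H^1. \tag{14}$$

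Let $a_j=\langle\varepsilon,\sigma_j\rangle$. Then $a_j=\frac{16}3\langle\mathcal L\varepsilon,\sigma_j''\rangle+O(q^{1/2}\|\varepsilon\|)$, so (14) implies $\|\varepsilon\|_1\lesssim\|\mathcal L\varepsilon\|_{-1}$. Since $z=S'(U)+\mathcal L\varepsilon-\varepsilon^2$, it follows that $\|\varepsilon\|_1\lesssim d+q^{3/4}$.

Expanding $S$ at $U$ and using $e\ge0$, we also find $q\lesssim\|v\|^2+\|\varepsilon\|_1^2$. Consequently, on $\mathcal G$,

$$\begin{gathered}\|\varepsilon\|_1^2+q\lesssim d^2,\qquad \|z-\mathcal L\varepsilon\|\lesssim d^{3/2},\\ e=\tfrac12\|v\|^2+\tfrac12\langle\mathcal L\varepsilon,\varepsilon\rangle-I+O(d^{5/2}).\end{gathered} \tag{15}$$

Define the *defect* by $D=q+\sum a_j^2$ on $\mathcal G$, and $D=1$ elsewhere. By (14) and (15),

$$d^2\asymp e+D\qquad(r>R_0). \tag{16}$$

### 3.4 Motion of the centres

Let $\ell\ge1$, and let a tilde denote mollification in $\xi$ at scale $\ell^{-2/3}$. The density $\mathcal H=\frac12(\tilde v^2+\tilde w^2+\tilde w_\xi^2)-\frac13\tilde w^3$ satisfies

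$$\dot{\mathcal H}=\left(\tilde vS'(\tilde w)+\tilde w_\xi\tilde v_\xi\right)_\xi-\tilde v^2/r+\tilde v\,(\tilde w^2-\tilde g)_\xi.$$

The flux is $O(\ell^{2/3})$ in $L^1$. The commutator $(\tilde w^2-\tilde g)_\xi=2(\tilde w\tilde w_\xi-\widetilde{ww_\xi})$ is $O(\ell^{-1/3})$ in $L^2$, since $w$ is bounded in $H^1\subset C^{1/2}$ (compare Ref. [15]). Thus, if $0\le\chi(\xi)\le1$ and $|\chi'|\le1/\ell$,

$$\left|\int\chi\mathcal H(b)-\int\chi\mathcal H(a)\right|\le C(b-a)\ell^{-1/3}+e(a)\qquad(a<b). \tag{17}$$

For $a<b$ in $\mathcal G$, this implies $|\xi_j(b)-\xi_j(a)|\lesssim(1+b-a)^3$. Indeed, take $\ell=C_0(1+b-a)^3$ with $C_0$ large. If the displacement exceeds $3(2N+1)\ell$, some interval of length $3\ell$ between $\xi_j(a)$ and $\xi_j(b)$ contains no centre at either radius. Let $\chi$ rise from 0 to 1 on its middle third. The numbers of centres to its right differ at $a$ and $b$. The left side of (17) then exceeds 1, which is impossible.

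Now let $R_0<r<r'$ and $d(r),d(r')\le\delta$. By (12), each component of $\{d>\delta\}$ in $(r,r')$ that leaves $\mathcal G$ has length $\gtrsim1$. Their total length is $\lesssim\int_r^{r'}d^2$. Using the preceding bound across these components, and (13) elsewhere, we get

$$|\xi_j(r')-\xi_j(r)|\lesssim\int_r^{r'}d+\left(\int_r^{r'}d^2\right)^3. \tag{18}$$

### 3.5 Balance between $z$ and $v$

Let $R$ be large and $1\le L\le R$. A *weight of width $L$* is a Lipschitz function $\zeta(r)$ supported in $[R,4R]$, with $0\le\zeta\le1$ and $|\dot\zeta|\le1/L$. Put

$$\Delta=\int_R^{5R}d^2,\qquad \Theta_\mu=\|P_\mu z\|_{-1}^2-\|P_\mu v\|^2.$$

For $1/L\le\nu\le\mu\le1$ we claim

$$\left|\int\zeta(\Theta_\mu-\Theta_\nu)\right|\lesssim\mu^{1/6}\int\zeta d^2+\frac{\Delta}{\nu L}. \tag{19}$$

Let $\nu\le|\omega|\le\mu$. On $\mathcal G$ we have $\|g-\sum Q_j^2\|_{L^1}\lesssim d$. Combine this with (18), the Cauchy-Schwarz inequality and $\min(1,X)^2\le X^{1/3}$. For $0\le r'-r\le1/|\omega|$, the result is

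$$|\hat g(r')-\hat g(r)|^2\lesssim d(r)^2+d(r')^2+|\omega|^{1/3}\int_r^{r'}d^2.$$

This also holds if $d(r)$ or $d(r')$ exceeds $\delta$, because $\hat g$ is bounded.

Let $G$ be the mean of $\hat g$ over $[r,r+1/|\omega|]$, and put $\Omega=|G-\hat g|+|\dot G/\omega|$. On such an interval $\zeta$ varies by at most $1/(\nu L)$. Hence

$$\int\zeta\Omega^2dr\lesssim|\omega|^{-2/3}\left(\int\zeta d^2+\frac\Delta{\nu L}\right),\qquad \int_R^{4R}\Omega^2dr\lesssim|\omega|^{-2/3}\Delta.$$

By (7), the function $B=\operatorname{Re}\big[(\hat w-\langle\omega\rangle^{-2}G)\overline{\hat v}/(i\omega)\big]$ satisfies

$$\dot B+\frac Br=|\hat v|^2-\frac{|\hat z|^2}{\langle\omega\rangle^2}+O\big(\Omega(|\hat v|+|\hat z|)\big),\qquad |B|\le\frac{(|\hat z|+\Omega)|\hat v|}{\nu}.$$

Multiply by $\zeta$, integrate in $r$ and $\omega$, and move the derivative onto $\zeta$. The Cauchy-Schwarz inequality gives (19).

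For high frequencies, differentiate $\langle\partial_\xi^{-1}(1-P_\mu)A^{-2}z,v\rangle$, which is $O(d^2/\mu)$. The formula for $\dot z$ gives

$$\int\zeta\|(1-P_\mu)z\|_{-1}^2\lesssim\frac1\mu\int\zeta\|v\|^2+\frac\Delta{\mu L}.$$

Combine this with (19) at a fixed $\mu=\mu_0$, small enough to absorb $\mu_0^{1/6}\int\zeta d^2$. We also require $\mu_0\le\min(\frac12,\delta)$. Then

$$\int\zeta d^2\lesssim\int\zeta\left(\|v\|^2+\|P_\nu z\|_{-1}^2\right)+\frac\Delta{\nu L},\qquad 1/L\le\nu\le\mu_0. \tag{20}$$

The lowest frequencies are controlled by (8):

$$|\hat w|+|\hat v|+|\hat z|\lesssim|\hat f|+1+r|\omega|\qquad(|\omega|\le1). \tag{21}$$

In (20) take $L=R$, $\nu=\Lambda/R$, and $\zeta=1$ on $[2R,3R]$. With (9) and (21), this gives

$$\frac1R\int_{2R}^{3R}d^2\lesssim e(R)+\|P_{\Lambda/R}f\|^2+\frac{\Lambda^3}R+\frac1\Lambda.$$

Letting $R\to\infty$ and then $\Lambda\to\infty$, we arrive at:

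**Lemma 2.** *Every global profile has $\liminf d=0$, and $E(\infty)=\frac65N$ for an integer $N\ge0$.*

## 4. Solitary wave solutions of SKP

### 4.1 Existence of solitary waves

Let $\mathcal A_N$ be the set of axial shapes of global profiles with $E(\infty)=\frac65N$. Let $\mathcal A_{\rm sing}$ be the set of shapes with $r_*<\infty$. By Lemmas 1 and 2, these sets partition $H^1$, and $\mathcal A_{\rm sing}$ is open.

We use the potential well argument [7,16]. By the sharp Sobolev inequality $\int w^3\le\|w\|_1^3/\|Q\|_1$, the norm $\|w\|_1$ cannot equal $\|Q\|_1$ while $E<\frac65$. So the well $\{E<\frac65,\ \|w\|_1<\|Q\|_1\}$ is invariant, and $E\ge n^2/6$ in it.

A profile entering the well is therefore global, with $N=0$ and $n\to0$. Conversely, a global profile with $N=0$ enters it, by Lemma 2 and (15). Hence $\mathcal A_0$ is open. Also, a profile with $S(f)<\frac65$ that starts outside the well cannot be global.

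If $\int h^3>0$, the connected ray $\{\lambda h:\lambda>0\}$ meets both open sets $\mathcal A_0$ and $\mathcal A_{\rm sing}$. It must contain a point of neither. At that point,

$$\tfrac65N\le\max_{\lambda>0}S(\lambda h)=\frac{\|h\|_1^6}{6(\int h^3)^2}.$$

Finally, $u(x,0,t)=\Phi(x-k^2t)$ corresponds to $f=3k^{-2}\Phi(\cdot/k)$, which lies in the well if $\|f\|_1\le1$. This proves the first theorem.

**Theorem 1.**

(a) *Let $\Phi\in H^1(\mathbb R)$ and $9k^{-3}\|\Phi\|^2+9k^{-5}\|\Phi'\|^2\le1$. Then SKP has exactly one solitary wave (4) with $u(x,0,t)=\Phi(x-k^2t)$. For each $t\ne0$, it tends to zero as $x^2+y^2\to\infty$.*

(b) *If $S(f)<\frac65$, then $f$ is the axial shape of a solitary wave if and only if $\|f\|_1^2<\frac{36}5$. In that case $\|w(r)\|_1\to0$.*

(c) *Every $h\in H^1$ with $\int h^3>0$ has a positive multiple which is the axial shape of a solitary wave with $N\ge1$. If $\|h\|_1^6<\frac{72}5(\int h^3)^2$, then $N=1$.*

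The last condition holds for all $h$ near $Q$, including smooth compactly supported ones. It also holds for $h=\exp(-\xi^2/2)$.

### 4.2 Upper bound for the energy

Fix a global profile with $(1+|\xi|)^\kappa f\in L^1$ for some $\kappa>0$. We may assume $\kappa\le\frac1{10}$. Put

$$M=\int f-6N,\qquad F=re-\frac{M^2}{\pi^2}\log r,\qquad \mathcal D(r)=\int_{R_0}^rD.$$

We shall bound $F$ from above and below. Comparing the two bounds will show that $\mathcal D$ stays finite.

*A virial inequality.* Let $\mu\le\mu_0$ and $P=P_\mu$. Consider large radii with $r\ge\mu^{-2}$ and $d\le\mu^3$. Define

$$\beta_j=\tfrac16\langle v,Q_j\rangle,\quad v^\perp=v-\sum\beta_jQ_j,\quad \Psi=\partial_\xi^{-1}(1-P)\varepsilon,\quad b_j=-\langle v,\sigma_j'\rangle.$$

We have $\|\Psi\|\lesssim d/\mu$ and $\langle z,Q_j'\rangle=O(d^{3/2})$. From (7), (13) and (15),

$$\dot\Psi=(1-P)\Big(v+\sum\dot\xi_jQ_j\Big),\qquad \dot v^\perp+v^\perp/r=z_\xi+O_{L^2}(d^{3/2}),$$

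$$\dot a_j=b_j+O(d^2),\qquad \dot b_j=\tfrac3{16}a_j+O(d^{3/2}+d/r).$$

Since $\langle v^\perp,Q_j\rangle=O(d^2)$ and $\|PQ_j\|\lesssim\mu^{1/2}$, it follows that

$$\partial_r\langle\Psi,v^\perp\rangle\le\|v\|^2-\|Pv\|^2-\langle(1-P)\varepsilon,z\rangle+C\mu^{1/2}d^2.$$

By (15) and $\|P(U\varepsilon)\|\lesssim\mu^{1/2}d$,

$$\langle\varepsilon,z\rangle=2e-\|v\|^2+2I+O(d^{5/2}),\qquad \langle P\varepsilon,z\rangle=\|Pz\|_{-1}^2+O(\mu^{1/2}d^2).$$

Thus $V=\frac12\langle\Psi,v^\perp\rangle-\sum a_jb_j$ satisfies $|V|\lesssim d^2/\mu$ and

$$e-\|v\|^2+cD-\tfrac12\Theta_\mu+\dot V\le C\mu^{1/2}d^2, \tag{22}$$

with $c,C>0$ independent of $\mu$.

*The remaining radii.* Let $\zeta$ have width $L\ge\mu^{-2}$. Put

$$\mathcal K=\{r\in[R,4R]:d\ge\mu^3\},\qquad \theta=\min\big(1,\mu^2\operatorname{dist}(r,\mathcal K)\big).$$

Both $\zeta\theta$ and $\zeta(1-\theta)$ have width $\mu^{-2}/2$. Integrating (22) against $\zeta\theta$ produces an error $O(\mu^{1/2}\Delta)$.

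Against $\zeta(1-\theta)$ we use instead

$$e-\|v\|^2-\tfrac12\Theta_\mu\le e-\tfrac12\left(\|v\|^2+\|Pz\|_{-1}^2\right).$$

By (20) and (16), the negative term absorbs $cD$ up to $O(\mu\Delta)$, after $c$ is decreased independently of $\mu$.

To bound the term $e$, note that (12) gives $\int_r^{r+1}d^2\gtrsim\mu^6$ for each $r\in\mathcal K$. A maximal $\mu^{-2}$-separated subset of $\mathcal K$ therefore has $O(\mu^{-6}\Delta)$ points. So $\{\theta<1\}$ has measure $O(\mu^{-8}\Delta)$.

Add the two contributions, apply (19), and use $\partial_r(re)=e-\|v\|^2$. For $1/L\le\nu\le\mu$, we obtain

$$\int\zeta\left(\partial_r(re)+cD-\tfrac12\Theta_\nu\right)\le C\left(\mu^{1/6}+\frac{e(R)}{\mu^8}+\frac1{\nu L}\right)\Delta. \tag{23}$$

*A first decay rate.* Let $\zeta_R$ be the piecewise linear hat function with values $0,1,0$ at $R,2R,4R$. For dyadic $R$, these functions form a partition of unity. Fix $s\in(0,1)$, and let $\varrho=r^{-s}\min(1,\bar R/r)^2$ with $\bar R\ge1$.

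Apply (20) and (23) to $\zeta_R\varrho/\varrho(R)$, which has width comparable to $R$, with $\nu=\Lambda/R$. Since $\hat f$ is bounded, (21) gives $\int_R^{4R}\|P_\nu z\|_{-1}^2\lesssim\Lambda^3$.

Given $\eta>0$, fix $\Lambda$ large and $\mu$ small. Multiply by $\varrho(R)$ and sum over sufficiently large dyadic $R$. With integrals over $[1,\infty)$, we get

$$\int\varrho d^2\le C_1\int\varrho\|v\|^2+C,\qquad \int\varrho(e-\|v\|^2)\le\eta\int\varrho d^2+C_\eta.$$

All these integrals are finite. The constants do not depend on $\bar R$, and $C_1$ does not depend on $\eta$.

As $-r\dot\varrho\ge s\varrho$, integration by parts gives $\int\varrho(e-\|v\|^2)\ge s\int\varrho e-C$. In particular, $\int\varrho\|v\|^2\le\int\varrho e+C$. Taking $\eta<s/C_1$ bounds $\int\varrho d^2$ uniformly in $\bar R$. By (16) and the monotonicity of $e$,

$$\int_1^rd^2\le C_sr^s,\qquad e(r)\le C_sr^{s-1}\qquad\text{for every }s>0. \tag{24}$$

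*The lowest frequencies.* By (18) and (24), $|\xi_j|\lesssim r^{2/3}$ whenever $r$ is large and $d\le\delta$. Hence $|\hat g-6N|\lesssim d+|\omega|r^{2/3}$ for all large $r$.

The pair $(\hat w-6N\langle\omega\rangle^{-2},\hat v)$ solves the Fourier transform of (7) with $\hat g-6N$ in place of $\hat g$. Its first component starts at $M+O(|\omega|^\kappa)$. So (8) gives, for $|\omega|\le1$,

$$|\hat w-6N-MJ_0(r\omega)|+|\hat v-iMJ_1(r\omega)|\lesssim r^{-\kappa}(1+r|\omega|)^2. \tag{25}$$

The same bound, plus $O(d)$, holds for $\hat z-MJ_0(r\omega)$.

We also need

$$\int_0^X(J_0^2-J_1^2)=\frac2\pi+O(1/X).$$

The limit follows from $\int_0^\infty J_0=1$ and Neumann's formula

$$(J_0^2-J_1^2)(X)=\frac4\pi\int_0^{\pi/2}J_0(2X\sin\tau)\sin^2\tau\,d\tau.$$

The error bound follows from $(J_0^2-J_1^2)(X)=\frac{2}{\pi X}\sin2X+O(X^{-2})$.

For $\nu=\Lambda/R$ and $r\in[R,4R]$, (21) and (25) now yield

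$$\tfrac12\Theta_\nu=\frac{M^2}{\pi^2r}+O\left(\frac1{\Lambda R}+\frac{\Lambda^2d}R+\frac{\Lambda^4}{R^{1+\kappa}}\right).$$

In (23) choose $\gamma=\kappa/24$, $\Lambda=R^{3\gamma}$, $L=R^{1-\gamma}$ and $\mu=R^{-1/10}$. By (24), every weight of width $R^{1-\gamma}$ satisfies

$$\int\zeta(\dot F+cD)\le CR^{-\gamma}. \tag{26}$$

Let $\bar F(R)$ be the mean of $F$ on $[R,2R]$. Then $\int\zeta_R\dot F=\bar F(2R)-\bar F(R)$. Summing (26) over $R/2,R/4,\dots$, down to a fixed large radius, gives

$$\bar F(R)+c\,\mathcal D(R)\le C. \tag{27}$$

### 4.3 Lower bound for the energy

*Smallness away from the centres.* We first show that

$$\sup_{|\xi|\ge r/4}|w(\xi,r)|\to0. \tag{28}$$

By (24), there is $a\in[r-r^{1/10},r]$ with $d(a)=o(1)$. The function $w$ is uniformly Hölder continuous in both variables, because $\|w\|_1+\|\dot w\|_{-1}$ is bounded. By the $L^2$ bound, $O(r^{1/10})$ unit squares therefore cover the part of $\mathbb R\times[a,r]$ where $|w|\ge\frac12$.

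Thus some zone $\xi_0\le|\xi|\le\xi_0+\ell$ inside $r/8\le|\xi|\le r/4$, with $\ell\gtrsim r^{9/10}$, has $|w|<\frac12$ throughout $[a,r]$. Let $\chi$ be even and rise outward from 0 to 1 across this zone. Then $\int\chi\mathcal H=o(1)$ at radius $a$, and by (17) on all of $[a,r]$.

As long as $|\tilde w|\le1$ on $\{\chi=1\}$, we have $\mathcal H\ge\frac16(\tilde w^2+\tilde w_\xi^2)$ on the support of $\chi$. This gives $\tilde w=o(1)$ on $\{\chi=1\}$. By continuity from radius $a$, the bound persists up to $r$, which proves (28).

For large $r$ we also have $\|w\|_{H^1(|\xi|\ge r/4)}\lesssim d+r^{-2}$. This follows from (15) if $d\le\delta$, and is trivial otherwise. With (16) and (28),

$$\int_{|\xi|\ge r/4}|w|^3\lesssim\min(o(1),d)\,d^2+r^{-2}\lesssim o(1)D+e^{3/2}+r^{-2}. \tag{29}$$

*Outward momentum.* Put $\rho=\xi/r$. Let $\phi(\rho)$ be smooth, odd and nondecreasing, equal to 0 on $[0,\frac14]$ and to 1 on $[\frac12,\infty)$. For $\Pi=-r\int\phi\,wv\,d\xi$, Eq. (7) gives

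$$\dot\Pi=\int\phi'(\rho)\left(\tfrac12v^2+\tfrac12w^2+\rho wv+\tfrac32w_\xi^2-\tfrac23w^3\right)d\xi+O(r^{-2}).$$

Completing two squares,

$$\tfrac12v^2+\tfrac12w^2+\rho wv\ge\tfrac12(1-\rho^2)w^2\ge\frac M{\pi r}\sqrt{1-\rho^2}\,w-\frac{M^2}{2\pi^2r^2}.$$

The function $J_0$ is the Fourier transform of $\pi^{-1}(1-\rho^2)^{-1/2}$ on $(-1,1)$. Hence (25) implies, for $\varphi\in C_c^\infty(\mathbb R)$,

$$\int\varphi(\xi/r)\,w\,d\xi=6N\varphi(0)+\frac M\pi\int_{-1}^1\frac{\varphi(\rho)\,d\rho}{\sqrt{1-\rho^2}}+O(r^{-\kappa}). \tag{30}$$

Take $\varphi=\phi'\sqrt{1-\rho^2}$, and use $\int\phi'\,d\rho=2$, (24) and (29). We find

$$\dot\Pi\ge\frac{M^2}{\pi^2r}-o(1)D-Cr^{-1-\kappa}. \tag{31}$$

*Energy dominates momentum.* Suppose first that $d\le\delta$. Choose smooth functions of $\rho$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ for $|\rho|\le\frac18$ and $\chi_2=1$ for $|\rho|\ge\frac14$. Then

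$$\langle\mathcal L\varepsilon,\varepsilon\rangle=\sum_i\langle\mathcal L\chi_i\varepsilon,\chi_i\varepsilon\rangle+O(r^{-2})\ge\|\chi_2\varepsilon\|^2-CD-Cr^{-2}.$$

Here we applied (14) to $\chi_1\varepsilon$ and used $|\xi_j|\lesssim r^{2/3}$. Moreover,

$$\Pi/r\le\tfrac12\|v\|^2+\tfrac12\|\chi_2\varepsilon\|^2+Cr^{-2},\qquad d^{5/2}\lesssim D+e^{5/4}.$$

So (15) and (24) give $re\ge\Pi-C_2rD-C$.

This inequality also holds when $d>\delta$ and $r$ is large, because then $D\gtrsim1$ and $|\Pi|\lesssim r$. Integrating (31), we conclude that for every $\eta>0$,

$$F(r)\ge-\eta\,\mathcal D(r)-C_2rD(r)-C_\eta. \tag{32}$$

### 4.4 Resolution into KdV solitons

Average (32) over $[R,2R]$ with $\eta=c/2$, and compare with (27). For some $c'>0$, this gives

$$\mathcal D(2R)\ge(1+c')\mathcal D(R)-C.$$

If the nondecreasing function $\mathcal D$ were unbounded, it would grow at least like a positive power of $R$. That contradicts (16) and (24). Hence $\int^\infty D<\infty$.

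By (16), $\int_r^{r+1}d^2\to0$, and then (12) gives $d\to0$. Thus (13) holds for all large $r$, and $\|\varepsilon\|_1,q\to0$ by (15).

It remains to bound $F$ pointwise. By (27) and (32), $\bar F$ is bounded. Put $\ell=R^{1-\gamma}$. Since $\dot F\le e\lesssim r^{\gamma-1}$, the function $F$ increases by at most a constant over a distance $\ell$ in $[R,4R]$.

Apply (26) to the trapezoidal weight rising on $[R,R+\ell]$ and falling on $[2R,4R]$. This gives $F(R)\ge\bar F(2R)-C$. The weight rising on $[R,2R]$ and falling on $[4R-\ell,4R]$ gives $F(4R)\le\bar F(R)+C$. So $F$ is bounded, and the main theorem is proved.

**Theorem 2.** *Let (4) be any solitary wave of SKP whose axial shape $f\in H^1$ satisfies $(1+|\xi|)^\kappa f\in L^1$ for some $\kappa>0$. Then there are an integer $N\ge0$ and centres $\xi_j(r)=O(r^{2/3})$, with $\xi_{j+1}-\xi_j\to\infty$, such that*

$$\Big\|w(\cdot,r)-\sum_{j=1}^NQ\big(\cdot-\xi_j(r)\big)\Big\|_1+\|v(r)\|\to0\qquad(r\to\infty).$$

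*With $M=\int f-6N$, the energy satisfies*

$$E(r)=\frac65N+\frac{M^2}{\pi^2}\,\frac{\log r}r+O\left(\frac1r\right).$$

*The excess mass $M$ spreads over $|\xi|<r$ according to the arcsine law (30).*

## 5. Conclusion

The explicit single solitary wave of SKP in Ref. [6] belongs to an infinite-dimensional family, parametrized by the shape on the axis. For mildly localized shapes it is also the only building block of the far field. Every crest that survives as $|yt|\to\infty$ has the KdV form and height exactly $k^2/2$.

This rigidity comes from the spherical geometry. For KP and CKP, Eq. (6) has the solutions $(1-\beta^2)Q\big(\sqrt{1-\beta^2}\,(\xi-\beta r)\big)$ with $|\beta|<1$, so every smaller height occurs.

Theorem 1 shows that $N=0$ and $N=1$ both occur. We have not decided whether $N\ge2$ occurs, or whether the localization in Theorem 2 can be removed. The case $v_0<0$, and solutions with several speeds such as the 2-solitary wave of Ref. [6], lie outside the class treated here.

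**References**

[1] R. S. Johnson, *J. Fluid Mech.* **97** (1980) 701.

[2] J. K. Xue, *Phys. Lett. A* **314** (2003) 479.

[3] K. R. Khusnutdinova, C. Klein, V. B. Matveev and A. O. Smirnov, arXiv:1208.1475.

[4] B. Tian and Y. T. Gao, *Eur. Phys. J. D* **33** (2005) 59.

[5] Multiple soliton-like solutions and similarity reductions of a spherical Kadomtsev-Petviashvili equation from plasma physics, *Commun. Theor. Phys.* **47** (2007) 155.

[6] X. Z. Li, J. L. Zhang and M. L. Wang, arXiv:1701.05969.

[7] Y. Liu, *SIAM J. Math. Anal.* **26** (1995) 1527.

[8] R. Côte, Y. Martel and X. Yuan, arXiv:2002.01826.

[9] N. Burq, G. Raugel and W. Schlag, arXiv:1801.06735.

[10] A. de Bouard and J.-C. Saut, *Ann. Inst. H. Poincaré Anal. Non Linéaire* **14** (1997) 211.

[11] C. Conti et al., arXiv:physics/0204066.

[12] H. A. Levine, *Trans. Amer. Math. Soc.* **192** (1974) 1.

[13] T. Cazenave, *J. Funct. Anal.* **60** (1985) 36.

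[14] P.-L. Lions, *Ann. Inst. H. Poincaré Anal. Non Linéaire* **1** (1984) 109 and 223; *Commun. Math. Phys.* **109** (1987) 33, Appendix.

[15] P. Constantin, W. E and E. S. Titi, *Commun. Math. Phys.* **165** (1994) 207.

[16] L. E. Payne and D. H. Sattinger, *Israel J. Math.* **22** (1975) 273.
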